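\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}


\title{Leftmost search and \\ Cops and Robber in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gonz\'alez Hermosillo de la Maza and Mohar proved Yang's conjecture that three
cops win on every connected planar graph even if at most two of them may move
in each turn. We give a short proof of this theorem. A single depth-first
search, run before the game begins, supplies all the paths that the cops will
guard, and the strategy consists of repeatedly splitting an interval of
integers. We also shorten the proof of their other main result, which
characterizes Helly graphs in terms of guarding by one cop.
\end{abstract}

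\section{Introduction}

The game of \emph{cops and robber} goes back to Quilliot \cite{Quilliot} and to
Nowakowski and Winkler \cite{NW}, and its version with several cops to Aigner
and Fromme \cite{AF}. The cops take their places on vertices of a connected
graph $G$, and then the robber takes his. The two sides alternate, starting with
the cops. When a side has its turn, each of its members either crosses an edge
or stays where he is. The robber is \emph{captured} when he shares a vertex with
a cop. The \emph{cop-number} $c(G)$ is the least number of cops that can force a
capture.

Aigner and Fromme \cite{AF} proved that $c(G)\le 3$ when $G$ is planar; see
\cite{BM} for a survey of the work that followed. In their strategy, two cops
confine the robber by guarding two shortest paths, while the third one takes
over a path that divides the robber's region. All three may have to move at
once. Let $c_k(G)$ be the least number of cops that can force a capture when at
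most $k$ of them may move in each turn. The case $k=1$ was introduced by Offner
and Ojakian \cite{OO}, and Gao and Yang \cite{GY} found a planar graph with
$c_1(G)\ge4$. Yang conjectured that $c_2(G)\le3$ for all planar graphs, and
Gonz\'alez Hermosillo de la Maza and Mohar \cite{GM} proved this. Lehner and Sun
\cite{LS} extended the bound to the torus, the Klein bottle and the projective
plane, by a strategy that ends with the planar techniques of \cite{GM}.

The purpose of this paper is to give a simpler proof of the planar bound, which
is Theorem \ref{thm:planar} below. The proof in \cite{GM} develops wide shadows
and bypaths in order to recognize paths whose guard can rest from time to time.
It reroutes the guarded paths during the game until they are of this kind, and
it moves between three types of position, with further subcases. We instead fix
one shortest-path tree in advance. Whenever two of its paths enclose the robber,
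the guard of the second path can rest, for a reason that is visible from the
order in which the tree was built. Nothing is rerouted, there is one type of
position, and planarity is used once. The proof is self-contained; in
particular, it does not assume that $c(G)\le3$.

Several of the ingredients are borrowed. The scheme of two guards and a free cop
is from \cite{AF}. The idea of giving a guard a choice of positions, and of
moving the free cop while this guard rests, is from \cite{GM}. Lehner and Sun
\cite{LS} use most counter-clockwise geodesics and observe that these have
bypaths on one side only; this is the closest relative of our Lemma
\ref{lem:exit}. Cutting a plane graph along root paths of one breadth-first tree
is the method of Lipton and Tarjan \cite{LT}, and left-first searches and
leftmost shortest-path trees are familiar tools in planar algorithms
\cite{FMP,Klein}. What we add is the way in which these ideas are combined.

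The other main result of \cite{GM} characterizes the graphs that one cop can
guard whenever they occur as isometric subgraphs. Section \ref{sect:helly} gives
a shorter proof of it. The planar theorem is proved in Sections
\ref{sect:search} and \ref{sect:planar}, which do not depend on Section
\ref{sect:helly}.

\subsection{Basic notation}

Graphs are finite, simple and connected. We write $d_G(x,y)$, or just $d(x,y)$,
for the distance in $G$. A subgraph $H$ of $G$ is \emph{isometric} if $d_H$
agrees with $d_G$ on $V(H)$. For an integer $k\ge0$, the \emph{ball} $N^k_H[x]$
is the set of vertices $y$ of $H$ with $d_H(x,y)\le k$. The balls $N^i_H[x]$ and
$N^j_H[y]$ meet if and only if $d_H(x,y)\le i+j$. For integers $s$ and $t$, we
use $[s,t]$ and $(s,t)$ for the closed and the open interval of integers between
them.

\section{Shadows in Helly graphs}
\label{sect:helly}

An isometric subgraph $H$ of $G$ is \emph{$1$-guardable} if one cop can play so
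that, from some turn on, he remains in $H$ and answers any move of the robber
into $H$ by capturing him. A graph is a \emph{Helly graph} if every family of
pairwise intersecting balls in it has a common vertex.

With the robber at $r$, the cop would like to be at a vertex $u$ of $H$ with
$d(u,x)\le d(r,x)$ for all $x\in V(H)$. Such vertices form the \emph{wide
shadow} of $r$. In \cite{GM}, the Helly property is used to keep the cop in the
wide shadow, while getting him there relies on a separate lemma, that Helly
graphs are dismantlable. By letting the radii of the balls shrink with time, we
obtain both from the same step. The converse uses the construction of \cite{GM},
to which we add a $4$-cycle where the robber can wait.

\begin{thm}[\cite{GM}]\label{thm:helly}
The Helly graphs are exactly the graphs $H$ that are $1$-guardable in every
graph in which $H$ is an isometric subgraph.
\end{thm}

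\begin{proof}
Let $H$ be a Helly graph that is isometric in $G$. The cop goes to any vertex of
$H$. From then on, his position $u\in V(H)$ and the robber's position $r$ will
satisfy, after each of the cop's turns,
\begin{equation}\label{eq:close}
  d(u,x)\le\max\{q,\,d(r,x)\}\qquad\text{for all }x\in V(H).
\end{equation}
At first this holds with $q$ equal to the diameter of $H$. Suppose the robber
moves to $r'$. Put $q'=\max\{q-1,0\}$ and $f(x)=\max\{q',d(r',x)\}$. The balls
$N_H^{f(x)}[x]$, $x\in V(H)$, meet pairwise, because
$d_H(x,y)\le d(r',x)+d(r',y)\le f(x)+f(y)$. Each of them meets $N_H^1[u]$,
because \eqref{eq:close} gives $d_H(u,x)\le f(x)+1$. So all these balls and
$N_H^1[u]$ have a common vertex. The cop moves there, and \eqref{eq:close} holds
with $q'$ and $r'$. Eventually $q=0$, and from then on \eqref{eq:close} with
$x=r$ shows that $u=r$ whenever $r\in V(H)$.

Conversely, suppose that the balls $N_H^{d_i}[v_i]$, $1\le i\le k$, meet
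pairwise but have no common vertex. We may assume that their centers are
distinct. Each $d_i$ is positive, as otherwise $v_i$ would be a common vertex.
Form $G$ from $H$ by adding a vertex $z$, a new path of length $d_i$ from $z$ to
$v_i$ for each $i$, and a new $4$-cycle through $z$. Since
$d_H(v_i,v_j)\le d_i+d_j$, the subgraph $H$ is isometric. The robber avoids
capture on the $4$-cycle by keeping opposite to the vertex of this cycle nearest
to the cop. If the cop ever starts guarding $H$, the robber goes to $z$. Let $u$
be the cop's position at the robber's next turn. Then $d_H(u,v_j)>d_j$ for some
$j$. The robber reaches $v_j$ in $d_j$ moves, and the $d_j$ replies of the cop
do not bring him there. Hence $H$ is not $1$-guardable in $G$.
\end{proof}

\section{Leftmost search in plane graphs}
\label{sect:search}

Let $G$ be a graph embedded in the plane and fix a vertex $\rho$, the
\emph{root}. The \emph{level} of a vertex $x$ is $\ell(x)=d(\rho,x)$. Levels of
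adjacent vertices differ by at most one. We run a depth-first search that enters
new vertices only by going up one level. It consists of visiting $\rho$, where
to \emph{visit} a vertex $x$ means the following.

\begin{enumerate}
\item \emph{Open} $x$.
\item Go through the edges at $x$ in clockwise order, starting after the edge by
which $x$ was entered and omitting that edge. (If $x=\rho$, start anywhere and
omit nothing.) On coming to an edge $xy$, if $\ell(y)=\ell(x)+1$ and $y$ has not
been opened, then enter $y$ by this edge and visit $y$ before continuing.
Otherwise, \emph{mark} the edge $xy$.
\item \emph{Close} $x$.
\end{enumerate}

Every vertex other than $\rho$ has a neighbor one level below it, so by
induction on the level every vertex is visited, exactly once. The edges by which
vertices are entered form a spanning tree $T$. Every edge outside $T$ is marked
twice, once from each end.

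Number the openings, markings and closings $0,1,\dots,m$ in the order in which
they occur, and call these numbers \emph{times}. Let $\alpha(x)$ and $\omega(x)$
be the times at which $x$ is opened and closed, and let
$I(x)=[\alpha(x),\omega(x)]$. Thus $I(\rho)=[0,m]$, and $I(x)\subseteq(0,m)$ for
$x\ne\rho$. For times $s<t$, and for any time $t$, respectively, we define
\[
  R(s,t)=\{x\in V(G)\mid I(x)\subseteq(s,t)\}
  \qquad\text{and}\qquad
  P_t=\{x\in V(G)\mid t\in I(x)\}.
\]
The set $P_t$ consists of the vertices whose visits are in progress at time $t$.
They form a path in $T$ that starts at $\rho$ and passes through the levels
$0,1,2,\dots$ in this order. Note that $P_0=P_m=\{\rho\}$.

The two times at which an edge outside $T$ is marked form a \emph{chord}, and we
call them its \emph{ends}. Distinct chords have no common end. The next fact is
classical (see Mullin \cite{Mullin}), and it is our only use of planarity.

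\begin{lemma}\label{lem:chords}
No two chords $\{i,j\}$ and $\{i',j'\}$ satisfy $i<i'<j<j'$.
\end{lemma}

\begin{proof}
Contract the edges of $T$ in the plane, in the order in which the search uses
them, keeping loops and parallel edges. When the edge $xy$ that enters $y$ is
contracted, its place in the clockwise order at the root is taken by the other
edges at $y$, in clockwise order starting after $xy$. This is also the order in
which the search treats them. In the end we have one vertex, the edges outside
$T$ have become loops, and their ends appear around the vertex in the order in
which they were marked. By the Jordan curve theorem, the ends of two loops
cannot alternate.
\end{proof}

Call an interval $[s,t]$ with $0\le s<t\le m$ a \emph{window} if every chord
with an end in $(s,t)$ has both ends in $[s,t]$. Clearly $[0,m]$ is a window.

\begin{lemma}\label{lem:split}
If $[s,t]$ is a window and $t-s\ge2$, then there is $k\in(s,t)$ such that
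$[s,k]$ and $[k,t]$ are windows.
\end{lemma}

\begin{proof}
If there is a chord $\{s,k\}$ with $k\in(s,t)$, take this $k$. Otherwise take
$k=s+1$. Then $[s,k]$ is a window, by Lemma \ref{lem:chords} in the first case
and trivially in the second. Now consider a chord with an end in $(k,t)$. Its
other end lies in $[s,t]$. It is not in $(s,k)$, since $[s,k]$ is a window, and
it is not $s$, by the choice of $k$. So it lies in $[k,t]$.
\end{proof}

The following lemma is the key to the proof. It says that $P_s$ and $P_t$
enclose $R(s,t)$, and that no edge leads from $R(s,t)$ upwards into $P_t$. The
second assertion comes from the standard fact that a depth-first search of an
acyclic digraph closes the head of each arc before its tail.

\begin{lemma}\label{lem:exit}
Let $[s,t]$ be a window, and let $xy$ be an edge with $x\in R(s,t)$ and
$y\notin R(s,t)$. Then $y\in P_s\cup P_t$. Moreover, if $y\in P_t$, then
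$\ell(y)\le\ell(x)$.
\end{lemma}

\begin{proof}
We first check that $I(y)$ meets $[s,t]$. If $xy$ is in $T$, then $I(y)$ meets
$I(x)\subseteq(s,t)$. If not, the chord of $xy$ has one end in $I(x)$ and the
other in $I(y)$, and the latter lies in $[s,t]$ because $[s,t]$ is a window. As
the interval $I(y)$ is not contained in $(s,t)$, it must contain $s$ or $t$.
Hence $y\in P_s\cup P_t$.

Now suppose that $\ell(y)=\ell(x)+1$. When the visit of $x$ comes to the edge
$xy$, all visits in progress are at levels at most $\ell(x)$. So either $y$ has
already been closed, or it has not been opened and is visited at once. In both
cases $\omega(y)<\omega(x)<t$, and so $y\notin P_t$.
\end{proof}

\section{The 2-cop-move number of planar graphs}
\label{sect:planar}

We keep the notation of Section \ref{sect:search}, and let $D$ be the largest
level in $G$. For an integer $h\ge0$, let $P_t(h)$ be the vertex of $P_t$ at
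level $h$, or the last vertex of $P_t$ if the path does not reach that level.
Every $y\in P_t$ equals $P_t(\ell(y))$, and a cop can go from $P_t(h)$ to
$P_t(h')$ in one turn whenever $|h-h'|\le1$.

We say that two cops $A$ and $B$, in this order, \emph{hold} the window $[s,t]$
if it is the robber's turn, he is at a vertex $r\in R(s,t)$, and
\[
  A\text{ is at }P_s(\ell(r)),\qquad
  B\text{ is at }P_t(h)\text{ for some }h\in\{\ell(r)-1,\ \ell(r)\}.
\]
Here $\ell(r)\ge1$, since $\rho\notin R(s,t)$. The cop $A$ follows the usual
shadow of Aigner and Fromme. The cop $B$ may lag one level behind, and this is
what allows him to rest.

\begin{lemma}\label{lem:hold}
Suppose that $A$ and $B$ hold a window $[s,t]$. Then they can play so that, as
long as the robber is not captured, they hold $[s,t]$ after each of their turns,
and $B$ stays still at least once in every $D+1$ consecutive turns.
\end{lemma}

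\begin{proof}
Let the robber move from $r$ to $r'$, where possibly $r'=r$. Suppose first that
$r'\notin R(s,t)$, and apply Lemma \ref{lem:exit}. If $r'\in P_s$, then $A$
captures him, since $|\ell(r')-\ell(r)|\le1$. If $r'\in P_t$, then $\ell(r')$
and $h$ both lie in $\{\ell(r)-1,\ell(r)\}$, so $B$ captures him.

Suppose now that $r'\in R(s,t)$. Then $A$ goes to $P_s(\ell(r'))$. We have
$h-1\le\ell(r')\le h+2$, and $B$ goes to $P_t(h')$, where
\[
  h'=\begin{cases}
    h+1 & \text{if }\ell(r')=h+2,\\
    h-1 & \text{if }\ell(r')=h-1,\\
    h   & \text{otherwise.}
  \end{cases}
\]
The two cops again hold $[s,t]$. After an increase of $h$ the robber is at level
$h'+1$, so his next move cannot take him to level $h'-1$. After a decrease he is
at level $h'$, so his next move cannot take him to level $h'+2$. Thus $h$ never
changes in opposite directions in two consecutive turns. Since $0\le h\le D$, it
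cannot change in $D+1$ consecutive turns, and $B$ stays still when $h$ does not
change.
\end{proof}

We can now prove the main result.

\begin{thm}[\cite{GM}]\label{thm:planar}
If $G$ is a connected planar graph, then $c_2(G)\le3$.
\end{thm}

\begin{proof}
Place all three cops at $\rho$. Unless he is captured at once, the robber starts
in $R(0,m)=V(G)\setminus\{\rho\}$. The cops pass their first turn, and then any
two of them hold $[0,m]$, because $P_0=P_m=\{\rho\}$. We show that whenever two
cops hold a window, the three cops can either capture the robber or come to hold
a shorter window. This cannot go on forever, so the theorem follows.

Let $A$ and $B$ hold $[s,t]$. Since $R(s,t)$ contains the robber, we have
$t-s\ge2$. Take $k$ as in Lemma \ref{lem:split}. The cops $A$ and $B$ play
according to Lemma \ref{lem:hold}, and the third cop $C$ moves only in turns in
which $B$ stays still. So at most two cops move in each turn. Assume that the
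robber is not captured, so that $B$ stays still infinitely often, and let $r$
always denote the robber's current position.

First $C$ walks to $\rho=P_k(0)$. Then he climbs $P_k$ as follows. He keeps a
number $g$, initially $0$, and stands at $P_k(g)$. In every turn in which $B$
stays still and $g<\ell(r)$, he increases $g$ by one. We claim that $g=\ell(r)$
at the end of some turn of the cops. Indeed, the difference $\ell(r)-g$ is
positive at the start of the climb, and changes by at most one in each turn of
either side. It cannot remain positive forever, since $g$ would then grow beyond
$D$. So it becomes zero. If this happens in a turn of the robber, it is still
zero after the next turn of the cops. This proves the claim.

At that moment $A$ and $B$ hold $[s,t]$, and $C$ is at $P_k(\ell(r))$. If
$k\in I(r)$, then $r\in P_k$, so $C$ is at $r$ and the robber is captured.
Otherwise the interval $I(r)$ is contained in $(s,k)$ or in $(k,t)$. In the
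first case $A$ and $C$ hold $[s,k]$, and in the second case $C$ and $B$ hold
$[k,t]$. Both windows are shorter than $[s,t]$.
\end{proof}

\end{document}
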